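\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prpstn}{Proposition}[section]
\newtheorem{dfntn}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Selection of a periodic staircase in Witsenhausen's counterexample with cheap control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Witsenhausen's counterexample is a two-stage control problem with linear dynamics, quadratic cost and Gaussian data, whose solution has been sought since 1968. Computations suggest that the optimal controller is a sloped staircase, but the optimal cost has been known only up to a constant factor.

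We treat the problem as a model of one-dimensional microstructure, in the regime where the price $k^2$ of the control is small. We first prove that a uniform quantizer is optimal up to a factor that tends to one as $k\downarrow0$, uniformly in the variance $\sigma^2$ of the state. We then solve the limit problem $\sigma\to\infty$ exactly, for every sufficiently small $k$. The optimal cost converges to that of one periodic staircase, whose steps have width about $4\sqrt{\log(1/k)}$ and slope about $k^2$, and all optimal controllers converge locally to translates of this staircase.
\end{abstract}

\section{Introduction}

A basic difficulty in decentralized control is that an agent may use its action both to steer a system and to send a message to another agent. The standard example is due to Witsenhausen \cite{W}. Let $X$ and $N$ be independent centred Gaussian variables with variances $\sigma^2$ and $1$, and let $k>0$. A \emph{strategy} consists of two Borel functions $f,g\colon\R\to\R$, the \emph{controller} and the \emph{decoder}, and its cost is
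$$
J(f,g)=k^2\,\E\bigl(f(X)-X\bigr)^2+\E\bigl(f(X)-g(f(X)+N)\bigr)^2 .
$$
The first agent pays to move the state from $X$ to $f(X)$, and the second must estimate the new state from a noisy observation. The problem is to find $J^*(k,\sigma):=\inf J$ and the strategies that attain it.

It is proved in \cite{W} that the infimum is attained for all $k,\sigma>0$, and that affine strategies are not always optimal. Mitter and Sahai \cite{MS} showed that quantizers can beat affine strategies by an arbitrarily large factor, and a discrete version of the problem is NP-complete \cite{PT}. Numerical searches (see e.g., \cite{BPZ,LLH,LMS}) produce staircases with nearly equal and slightly tilted steps, which are believed to be optimal. Two rigorous results come closest to this picture. Wu and Verd\'u \cite{WV} proved that an optimal controller is strictly increasing and has a real analytic left inverse, so that an exact quantizer is never optimal. Grover, Park and Sahai \cite{GPS} proved that the better of a quantizer and an affine strategy is always within a factor $100$ of $J^*$, and their computations suggest the factor $8$. To our knowledge, it has remained open whether quantization is optimal to leading order as $k\downarrow0$, and whether optimal controllers are staircases in any regime. We answer both questions in this work.

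Let $\varphi$ be the density of $N$ and $\rho_\sigma$ that of $X$. We can write
\begin{equation}\label{local}
J(f,g)=\int_\R\Bigl(k^2(f(x)-x)^2+W_g(f(x))\Bigr)\rho_\sigma(x)\dd x,\qquad
W_g(y):=\E\bigl(y-g(y+N)\bigr)^2 .
\end{equation}
For a staircase, $u(x)=f(x)-x$ is a saw-tooth function. The term $u^2$ asks for small teeth, while the second term charges for wells of $W_g$ that are close to each other. This resembles the energy $\int(\varepsilon^2u_{xx}^2+W(u_x)+u^2)\dd x$, for which M\"uller \cite{M} proved periodicity of minimizers in the case of two symmetric wells, and Della Porta \cite{DP} found the microstructure selected in the case of three wells. In \eqref{local}, however, the potential is itself an unknown, and the teeth interact with each other at all distances.

In what follows we set
$$
L:=\log\frac1{k^2},\qquad \Delta:=\sqrt{8L},\qquad Q(d,\sigma):=\E\dist(X,d\Z)^2,
$$
so that $e^{-\Delta^2/8}=k^2$. Our first result gives the optimal cost to leading order, for all variances at once.

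\begin{thrm}\label{thm1}
Let $q_k$ be the rounding to a nearest point of $(\Delta+1)\Z$. Then, as $k\downarrow0$ and uniformly in $\sigma\in(0,\infty)$,
$$
J^*(k,\sigma)=(1+o(1))\,k^2Q(\Delta,\sigma)=(1+o(1))\inf_gJ(q_k,g).
$$
\end{thrm}

Thus the constant factor of \cite{GPS} can be taken to be $1+o(1)$. The next result is exact in $k$. We say that a strategy is \emph{$d$-periodic} if $f(x)-x$ and $g(z)-z$ are $d$-periodic. Its \emph{mean cost} is the average of $k^2(f(x)-x)^2+W_g(f(x))$ over a period.

\begin{thrm}\label{thm2}
There exist $k_0,C>0$ with the following property. For every $k\in(0,k_0)$ there are $d_*>0$ and a $d_*$-periodic strategy $(f_*,g_*)$, of mean cost $e(k)$, such that
\begin{equation}\label{main}
e(k)-\frac{Ck^2\Delta^3}{\sigma}\le J^*(k,\sigma)\le e(k)\qquad\text{for every }\sigma>0 .
\end{equation}
On $(-d_*/2,d_*/2)$ the controller $f_*$ is odd and real analytic, and $|f_*'-k^2|\le Ck^3\Delta^2$. Furthermore, with $\Lambda:=L+\frac12\log L+\log(3\sqrt\pi)$, we have as $k\downarrow0$
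\begin{equation}\label{expansion}
d_*^2=8\Lambda+o(1),\qquad e(k)=\tfrac23k^2\bigl(\Lambda+1+o(1)\bigr).
\end{equation}
\end{thrm}

In particular $\lim_{\sigma\to\infty}J^*(k,\sigma)=e(k)$. On the curve $k\sigma=1$ considered in \cite{W}, \eqref{main} and \eqref{expansion} give $J^*$ up to $o(k^2)$. The staircase $f_*$ is the unique solution of a uniformly convex problem posed on one step (Proposition \ref{cell}). It is also the only pattern that optimal controllers can form when $\sigma$ is large:

\begin{thrm}\label{thm3}
Let $k\in(0,k_0)$ and $R,\eta>0$. There exists $C'=C'(k,R,\eta)$ such that, for every $\sigma>0$ and every optimal strategy $(f,g)$,
$$
\PP\Bigl(\inf_{y\in\R}\int_{X-R}^{X+R}\min\bigl\{1,|f(x)-y-f_*(x-y)|\bigr\}\dd x>\eta\Bigr)\le\frac{C'}{\sigma}.
$$
\end{thrm}

We do not identify the exact minimizer at a finite $\sigma$, and we do not compute $k_0$ (see Section \ref{s7}).

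The plan of the lower bound comes from \cite[Section 4]{DP}. An arbitrary competitor is cut into teeth, the teeth are sorted into types, and the energy of each is bounded from below by an affine function, which can be summed. Affine bounds play a similar role in planar crystallization \cite{BPT,BC}. The use of convexity in the lengths of the teeth to obtain exact periodicity goes back to \cite{M}. Two further ingredients are needed here. The first is a differential inequality, valid for every decoder, which shows that $W_g$ has convex and widely separated wells. The second is the convexity of the full nonlocal cost on chains of teeth, uniformly in the length of the chain.

In Section \ref{s2} we study the wells and prove Theorem \ref{thm1}. The periodic staircase is built in Section \ref{s3}, and the matching lower bound is obtained in Section \ref{s4}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{s5} and \ref{s6}, and Section \ref{s7} discusses the assumptions.

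From now on $k$ is smaller than an absolute constant, and $c,C$ stand for positive absolute constants, not always the same. We write $A=O^*(B)$ if $|A|\le Ce^{C\Delta}B$. Notice that $e^{C\Delta}k^\alpha\to0$ as $k\downarrow0$, for every $\alpha>0$.

\section{Proof of the first-order asymptotics}\label{s2}

We start with some standard facts on estimation. Let $\nu\neq0$ be a Borel measure on $\R$ with $\sup_x\nu([x,x+1])<\infty$, and let
$$
V_\nu(z):=\min_{p\in\R}\int(y-p)^2\varphi(z-y)\dd\nu(y),\qquad
g_\nu(z):=\frac{\int y\,\varphi(z-y)\dd\nu(y)}{\int\varphi(z-y)\dd\nu(y)} .
$$
The minimum is attained only at $p=g_\nu(z)$. By Tonelli's theorem, for every decoder $g$,
\begin{equation}\label{mmse}
\int W_g\dd\nu\ge\int_\R V_\nu\dd z,\qquad\text{with equality for }g=g_\nu .
\end{equation}
Jensen's inequality gives (cf.\ \cite{JZ} for bounds of this kind)
\begin{equation}\label{jensen}
\exp\Bigl(\frac{(g_\nu(z)-z)^2}4\Bigr)\le\frac{\int e^{-(z-y)^2/4}\dd\nu(y)}{\int e^{-(z-y)^2/2}\dd\nu(y)} .
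\end{equation}
Hence $g_\nu$ has at most linear growth when $\nu$ is a probability measure. The best decoder for $f$ is $g_\nu$, with $\nu$ the law of $f(X)$. \emph{We therefore consider only decoders of at most linear growth.} For these, $W=W_g$ is finite and real analytic, and we define
$$
U(x)=U_g(x):=\min_{y\in\R}\bigl\{k^2(x-y)^2+W(y)\bigr\}.
$$
A \emph{best response} to $g$ is a function $f$ such that $y=f(x)$ attains this minimum for every $x$. Adding the minimality inequalities at two points shows that a best response is non-decreasing, and hence Borel. By \eqref{local}, $J^*=\inf_g\int U_g\rho_\sigma\dd x$.

For $\nu=m\delta_0+m_+\delta_d$ with $d>0$, the right-hand side of \eqref{mmse} is
\begin{equation}\label{pair}
\begin{split}
P(m,m_+,d)&:=d^2\int_\R\frac{m\varphi(z)\,m_+\varphi(z-d)}{m\varphi(z)+m_+\varphi(z-d)}\dd z\\
&\phantom{:}=\frac{d\sqrt{mm_+}}{\sqrt{2\pi}}\,e^{-d^2/8}\int_\R e^{-2v^2/d^2}\sech\Bigl(v+\frac12\log\frac{m_+}m\Bigr)\dd v ,
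\end{split}
\end{equation}
where we substituted $z=d/2+2v/d$. Let $h(d):=P(1,1,d)$. Then $h(d)\sim\sqrt{\pi/2}\,d\,e^{-d^2/8}$ as $d\to\infty$, and \eqref{mmse} yields
\begin{equation}\label{two}
W(y)+W(y+d)\ge h(d)\ge c\,d\,e^{-d^2/8}\qquad\text{for all }y\in\R,\ d\ge\tfrac1{20}.
\end{equation}

\begin{dfntn}
A \emph{well} is a connected component of $\{W<\frac1{25}\}$ that contains a point where $W\le k^2\Delta^2$.
\end{dfntn}

\begin{lmm}\label{wells}
Let $\kappa:=k^2/(1+2k^2)$. For every decoder the following hold.
\begin{itemize}
\item[(i)] On each well $W''\ge1$, and $W$ has a unique minimum point, called the \emph{centre} of the well.
\item[(ii)] Distinct centres are at distance at least $\Delta_-:=\Delta-C\Delta^{-1}\log\Delta$.
\item[(iii)] If $U(x)\le k^2\Delta^2$ and $y$ attains $U(x)$, then $y$ lies in a well. Its centre $\bar y$ satisfies
$$
|y-\bar y|\le2k^2\Delta,\qquad U(x)\ge W(\bar y)+\kappa(x-\bar y)^2 .
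$$
\end{itemize}
\end{lmm}

\begin{proof}
We differentiate $W(y)=\int(y-g(z))^2\varphi(z-y)\dd z$ under the integral sign. With $D:=y-g(y+N)$, so that $W=\E D^2$, we find
\begin{equation}\label{derivs}
W'=2\E D+\E[D^2N],\qquad W''=2+4\E[DN]+\E[D^2(N^2-1)]\ge2-4\sqrt W-W .
\end{equation}
Thus $W''\ge1$ where $W<\frac1{25}$. A well is therefore a bounded interval with $W=\frac1{25}$ at its ends, and (i) follows.

Let $y$ and $y+d$ be distinct centres, and suppose that $0<d\le\frac1{20}$. For $t\in[y,y+d]$ we have $\varphi(z-t)\le e^{d^2/8}\max\{\varphi(z-y),\varphi(z-y-d)\}$. Therefore
$$
W(t)\le e^{d^2/8}\bigl(2W(y)+2W(y+d)+4d^2\bigr)<\tfrac1{25},
$$
and the two centres lie in the same well, which is impossible. Hence \eqref{two} applies and gives $e^{-d^2/8}\le Ck^2\Delta^2$, that is $d^2\ge\Delta^2-16\log\Delta-C$. This proves (ii).

In (iii) we have $W(y)\le k^2\Delta^2$ and $|x-y|\le\Delta$. So $y$ lies in a well, and by (i) and minimality $|y-\bar y|\le|W'(y)|=2k^2|x-y|\le2k^2\Delta$. Finally, $W(y)\ge W(\bar y)+\frac12(y-\bar y)^2$, and $k^2(x-y)^2+\frac12(y-\bar y)^2\ge\kappa(x-\bar y)^2$.
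\end{proof}

\begin{lmm}\label{theta}
If the points of $\Y\subset\R$ are at mutual distance at least $d$, then
$$
\E\min\{d^2/4,\dist(X,\Y)^2\}\ge Q(d,\sigma).
$$
\end{lmm}

\begin{proof}
It suffices to show that $\PP(\dist(X,\Y)\le t)\le\PP(\dist(X,d\Z)\le t)$ for $0<t<d/2$. The function $G(y):=\PP(|X-y|\le t)$ is even and decreasing in $|y|$. Let $a$ be the smallest element of $(\Y\cup\{d\})\cap[0,\infty)$. In order of increasing modulus, the non-negative points of $\Y$ are at least $a,a+d,\dots$, and the negative ones are at most $a-d,a-2d,\dots$. Hence
$$
\PP(\dist(X,\Y)\le t)\le\sum_{j\in\Z}G(a+jd)=\int_{a-t}^{a+t}\vartheta\dd x,\qquad\vartheta(x):=\sum_{j\in\Z}\rho_\sigma(x+jd).
$$
By Poisson summation and Jacobi's triple product, $\vartheta$ is a positive multiple of
$$
\prod_{n\ge1}\bigl(1+2q^{2n-1}\cos(2\pi x/d)+q^{4n-2}\bigr),\qquad q=e^{-2\pi^2\sigma^2/d^2}.
$$
So $\vartheta$ is even and decreasing on $[0,d/2]$, and the last integral is largest for $a=0$.
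\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We have $Q(d,\sigma)=d^2Q(1,\sigma/d)$. The function $s\mapsto Q(1,s)/\min\{1,s^2\}$ is continuous and positive, with limits $1$ at zero and $\frac1{12}$ at infinity. Hence $Q(\Delta,\sigma)\ge c\min\{1,\sigma^2\}$, and $Q(d,\sigma)/Q(\Delta,\sigma)\to1$ uniformly in $\sigma$ as $d/\Delta\to1$.

Given a decoder, let $\Y$ be its set of centres. By Lemma \ref{wells}(iii), $U(x)\ge\kappa\min\{\Delta^2,\dist(x,\Y)^2\}$. Lemma \ref{wells}(ii) and Lemma \ref{theta} then give $J^*\ge\kappa\,Q(\Delta_-,\sigma)$, which is the lower bound.

For the upper bound let $d=\Delta+1$. The controller $q_k$ has first-stage cost $k^2Q(d,\sigma)$. We pair it with $g=q_k$ if $\sigma\ge1$ and with $g=0$ if $\sigma<1$. The second-stage cost is then $\E\,q_k(sN)^2$, where $s=\min\{1,\sigma\}$. Since $q_k(x)^2\le4x^2$ and $q_k(x)=0$ for $|x|<d/2$, this is at most
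$$
4s^2\,\E[N^2;|N|\ge d/2]\le Cs^2\Delta e^{-\Delta/4}k^2=o\bigl(k^2Q(\Delta,\sigma)\bigr).
$$
This concludes the proof.\qed

\section{Construction of an upper bound}\label{s3}

In this section we minimize the cost in a class of periodic staircases whose steps may differ from each other, and we show that the best one has identical steps.

\begin{dfntn}
A \emph{cell} is a triple $\theta=(a,b,w)$ with $a,b\in[\frac\Delta2-1,\frac\Delta2+1]$ and $w\in L^\infty(0,1)$, such that $\int_0^1w=0$ and $\|w\|_\infty\le\omega:=k^{3/2}$. Its length is $m:=a+b$. We use the norm $|\theta|^2:=a^2+b^2+\|w\|_2^2$. We denote by $\K_n$ the convex set of $n$-periodic sequences $\theta=(\theta_i)_{i\in\Z}$ of cells with $d_i:=b_i+a_{i+1}\ge\Delta$ for every $i$.
\end{dfntn}

A sequence $\theta\in\K_n$ determines, up to a translation, points $x_i,y_i$ and a controller $f$ through
$$
y_i=x_i+a_i,\qquad x_{i+1}=y_i+b_i,\qquad f(x_i+m_is)=y_i+w_i(s)\quad\text{for }s\in(0,1).
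$$
Let $\nu_i$ be the image under $f$ of the Lebesgue measure on $(x_i,x_{i+1})$, let $\nu=\sum_i\nu_i$, and define
$$
F_n(\theta):=k^2\int_{x_1}^{x_{n+1}}(f(x)-x)^2\dd x+\int_{y_1}^{y_{n+1}}V_\nu(z)\dd z .
$$
The strategy $(f,g_\nu)$ is periodic. By periodicity and Tonelli's theorem, its mean cost is $F_n(\theta)/\sum_{i=1}^nm_i$.

\begin{prpstn}\label{convex}
For every $n\ge1$ and along every segment $t\mapsto\theta+t\dot\theta$ contained in $\K_n$,
\begin{equation}\label{hess}
\frac{\mathrm d^2}{\mathrm dt^2}F_n\ge k^2\sum_{i=1}^n|\dot\theta_i|^2 .
\end{equation}
Furthermore, on $\K_1$,
\begin{equation}\label{value}
F_1(a,b,w)=\tfrac13k^2(a^3+b^3)+m\,h(m)+O^*(k^3).
\end{equation}
\end{prpstn}

\begin{proof}
Dots and superscripts $(p)$ denote derivatives in $t$. We write
$$
F_n=\sum_{i=1}^n\Bigl(k^2T_i+d_i\int_0^1V_\nu(y_i+\tau d_i)\dd\tau\Bigr),\qquad
T_i=\frac{a_i^3+b_i^3}3+m_i\int_0^1w_i^2\dd s-2m_i^2\int_0^1sw_i\dd s .
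$$
Fix $i$ and $\tau$, and let $z=y_i+\tau d_i$. Then $m_l$, $w_l$ and $u_l:=y_l-z$ are affine in $t$ for every $l$. In the first step we discard all cells except the two next to $z$. In the second we separate the shapes $w_i,w_{i+1}$ from the interaction of two point masses, which is treated in the third.

\medskip
\textbf{Step 1: distant cells.} Let $\Theta_i^2:=\sum_{l\in\Z}2^{-|l-i|}|\dot\theta_l|^2$, so that $\sum_{i=1}^n\Theta_i^2=3\sum_{i=1}^n|\dot\theta_i|^2$. Consider the moments
$$
M_q(\nu_l):=\int(y-z)^q\varphi(y-z)\dd\nu_l(y)=m_l\int_0^1(u_l+w_l)^q\varphi(u_l+w_l)\dd s,\qquad q=0,1,2.
$$
Let $M=(M_0,M_1,M_2)$ be their sum over $l\in\{i,i+1\}$, and let $\tilde M$ be their sum over all other $l$. With $\Phi(M):=M_2-M_1^2/M_0$, we have $V_\nu(z)=\Phi(M+\tilde M)$ and $V_{\nu_i+\nu_{i+1}}(z)=\Phi(M)$.

If $l$ is at distance $j\ge1$ from $\{i,i+1\}$, then $j\Delta\le|u_l|\le(j+1)(\Delta+2)$ and $|\dot u_l|+|\dot\theta_l|\le C2^j\Theta_i$. Since $e^{-\Delta^2/2}=k^8$, the functions $u^q\varphi(u)$ and their first two derivatives are $O^*(k^8e^{-2j})$ at $u_l+w_l$. If $l\in\{i,i+1\}$, the same quantities are $O^*(\varphi(u_l))$, while $M_0\ge\varphi(u_i)+\varphi(u_{i+1})\ge ck^2e^{-\Delta}$. Therefore
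$$
\tilde M^{(p)}=O^*(k^8\Theta_i^p),\qquad M^{(p)}=O^*(M_0\Theta_i^p),\qquad p=0,1,2 .
$$
For $\lambda\in[0,1]$, the gradient $\nabla\Phi(M+\lambda\tilde M)$ equals $(r^2,-2r,1)$, where $r=(M_1+\lambda\tilde M_1)/(M_0+\lambda\tilde M_0)$. The bounds above give $r^{(p)}=O^*(\Theta_i^p)$. Writing $\Phi(M+\tilde M)-\Phi(M)=\int_0^1\nabla\Phi(M+\lambda\tilde M)\cdot\tilde M\dd\lambda$, we obtain
\begin{equation}\label{far}
\bigl(d_iV_\nu(z)-d_iV_{\nu_i+\nu_{i+1}}(z)\bigr)^{(p)}=O^*(k^8\Theta_i^p),\qquad p=0,1,2.
\end{equation}

\textbf{Step 2: the shapes of the two nearest cells.} We drop the index $i$, write $+$ for $i+1$, and translate so that $y_i=0$ and $z=\tau d$. Let
$$
\xi:=|\dot a|+|\dot b|+|\dot a_+|+|\dot b_+|,\qquad\zeta:=\|\dot w\|_2+\|\dot w_+\|_2,\qquad\mathcal R:=k^{1/4}\zeta^2+k^{11/4}\xi^2 .
$$
Each of $\omega\zeta^2$, $\omega\zeta\xi$ and $\omega^2\xi^2$ is at most $\mathcal R$. Define
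$$
\alpha_q:=\int_0^1w^qe^{zw-w^2/2}\dd s,\qquad S:=m\varphi(z)\alpha_0 ,
$$
and define $\alpha^+_q,S_+$ in the same way, with $m_+,w_+,z-d$ in place of $m,w,z$. By the law of total variance,
\begin{equation}\label{total}
\begin{split}
d\,V_{\nu_i+\nu_{i+1}}(z)={}&d\,m\varphi(z)\Bigl(\alpha_2-\frac{\alpha_1^2}{\alpha_0}\Bigr)+d\,m_+\varphi(z-d)\Bigl(\alpha^+_2-\frac{(\alpha_1^+)^2}{\alpha^+_0}\Bigr)\\
&+d\Bigl(d+\frac{\alpha_1^+}{\alpha_0^+}-\frac{\alpha_1}{\alpha_0}\Bigr)^2\frac{SS_+}{S+S_+}.
\end{split}
\end{equation}
Because $w$ has mean zero, each component of $\beta:=(\alpha_0-1,\alpha_1,\alpha_2)$ has the form $\int_0^1w^2\chi(z,w)\dd s$. Here $\chi$ is entire, and its derivatives of order at most two are $O^*(1)$ for $|z|\le\Delta+2$, $|w|\le1$. For $\alpha_2$ we have $\chi=1+O^*(\omega)$. Since $|\dot z|\le\xi$, it follows that
\begin{equation}\label{beta}
\beta=O^*(\omega^2),\quad\dot\beta=O^*(\omega\zeta+\omega^2\xi),\quad\ddot\beta=O^*(\zeta^2+\omega^2\xi^2),\quad\ddot\alpha_2=2\|\dot w\|_2^2+O^*(\mathcal R),
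\end{equation}
and likewise for $\beta^+$. The $p$-th derivative of $d\,m\varphi(z)$ is $O^*(\xi^p)$. Thus the first term in \eqref{total} is $O^*(k^3)$, and its second derivative is
$$
2d\,m\varphi(\tau d)\|\dot w\|_2^2+O^*(\mathcal R).
$$
After integration in $\tau$, this is at least $\frac\Delta4\|\dot w\|_2^2+O^*(\mathcal R)$. The second term in \eqref{total} is symmetric.

We regard the last term as a function $\Xi(m,m_+,d,\beta,\beta^+)$, with $\tau$ fixed. We have $SS_+/(S+S_+)\le\min\{S,S_+\}\le C\Delta k^2$. The partial derivatives of $\log S$ and $\log S_+$ of orders one to three are $O^*(1)$, so the same holds for $\log(1/S+1/S_+)$. Hence $\Xi$ and its partial derivatives up to order three are $O^*(k^2)$. By \eqref{beta}, replacing $\beta$ and $\beta^+$ by zero changes $\Xi$ by $O^*(k^5)$, and changes its second derivative in $t$ by $O^*(\mathcal R)$.

Finally, $\int_0^1\Xi(m,m_+,d,0,0)\dd\tau$ is the first integral in \eqref{pair}, restricted to $z\in(0,d)$. For $z<0$ the integrand in \eqref{pair} is at most $m_+\varphi(z-d)$, and each derivative in $(m,m_+,d)$ costs a factor $C(\Delta+|z|)$. The case $z>d$ is symmetric. So the omitted part is $O^*(k^8)$, together with its first two derivatives in $(m,m_+,d)$.

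\medskip
\textbf{Step 3: two point masses.} The last integral in \eqref{pair} is a smooth positive function of $(1/d,\log(m_+/m))$ on $[-1,1]^2$. Therefore $P=e^{-d^2/8}H$, where the first derivatives of $\log H$ in $(m,m_+,d)$ are $O(\Delta^{-1})$ and the second derivatives are $O(\Delta^{-2})$. It follows that
$$
\frac{\ddot P}P=\Bigl(-\frac{d\dot d}4+O\Bigl(\frac\xi\Delta\Bigr)\Bigr)^2-\frac{\dot d^2}4+O\Bigl(\frac{\xi^2}{\Delta^2}\Bigr)\ge\Bigl(\frac{d^2}{32}-\frac14\Bigr)\dot d^2-C\frac{\xi^2}{\Delta^2}.
$$
As $d\ge\Delta$, we have $P\le Ck^2\Delta^2$, and so $\ddot P\ge-Ck^2\xi^2$.

\medskip
\textbf{Step 4: conclusion.} The first-stage cost satisfies
$$
k^2T=\tfrac13k^2(a^3+b^3)+O^*(k^3),\qquad k^2\ddot T=2k^2(a\dot a^2+b\dot b^2)+O^*(\mathcal R).
$$
Summing all the estimates over $i$, we get
$$
\ddot F_n\ge\sum_{i=1}^n\Bigl(\bigl((\Delta-C)k^2+O^*(k^{11/4})\bigr)(\dot a_i^2+\dot b_i^2)+\bigl(\tfrac\Delta4+O^*(k^{1/4})\bigr)\|\dot w_i\|_2^2\Bigr),
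$$
which gives \eqref{hess} for small $k$. The estimates without derivatives give \eqref{value}, because for $n=1$ we have $d=m=m_+$ and $P(m,m,m)=m\,h(m)$.
\end{proof}

\begin{prpstn}\label{cell}
Let $e=e(k):=\inf_{\K_1}F_1/m$. The infimum is attained at a unique cell $\theta_*=(\frac{d_*}2,\frac{d_*}2,w_*)$, and $w_*(1-s)=-w_*(s)$ a.e. The numbers $d_*$ and $e$ satisfy \eqref{expansion}. For every $n$ and every $\theta\in\K_n$,
\begin{equation}\label{growth}
F_n(\theta)-e\sum_{i=1}^nm_i\ge\frac{k^2}2\sum_{i=1}^n|\theta_i-\theta_*|^2 .
\end{equation}
\end{prpstn}

\begin{proof}
Let $G_n:=F_n-e\sum_{i=1}^nm_i$. The set $\K_1$ is closed in $\R^2\times L^2(0,1)$, and $G_1$ is continuous on it by dominated convergence. Its infimum is zero. By \eqref{hess}, minimizing sequences are Cauchy, so there is exactly one minimizer $\theta_*$. The reflection $(a,b,w(s))\mapsto(b,a,-w(1-s))$ preserves $G_1$ and hence fixes $\theta_*$.

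The function $G_n$ is convex and invariant under shifts of the index. The average of the $n$ shifts of $\theta$ is a constant sequence $\bar\theta\in\K_1$, so that $G_n(\theta)\ge nG_1(\bar\theta)\ge0$. Thus the constant sequence $\theta_*$ minimizes $G_n$ on $\K_n$, and \eqref{growth} follows from \eqref{hess}.

For $a=b$ and $u:=m^2/8$, formula \eqref{value} and the asymptotics of $h$ give
$$
\frac{F_1}m=\frac{k^2m^2}{12}+h(m)+O^*(k^3)=\frac23k^2\Bigl(u+(1+o(1))e^{\Lambda-u}+o(1)\Bigr),
$$
uniformly for $m\in[\Delta,\Delta+2]$ and in $w$. Here we used $\sqrt{\pi/2}\,\Delta=\frac23k^2e^\Lambda$. The function $u+e^{\Lambda-u}$ is strictly convex, with minimum $\Lambda+1$ at $u=\Lambda$, and $\sqrt{8\Lambda}\in[\Delta,\Delta+2]$. This proves \eqref{expansion}.
\end{proof}

We let $f_*$ be the controller of the constant sequence $\theta_*$ with $y_0=0$, and we let $g_*$ be the corresponding decoder $g_\nu$. For later use we record that
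\begin{equation}\label{eup}
e\le\tfrac1{12}k^2\Delta^2+Ck^2\log\Delta .
\end{equation}

\section{Construction of a lower bound}\label{s4}

In this section $g$ is an arbitrary decoder and $f$ is a best response to it. Our aim is to show that the average of $U$ on a long interval is at least $e$, with no error proportional to the length. We first bound the cost of each tooth by an affine function. This bound has a small error, but it shows that a tooth is either expensive or close to the optimal one. Runs of teeth of the second kind are then closed up into elements of $\K_n$, where the exact bound \eqref{growth} applies. The error is made once per run, and it is paid for by the expensive teeth.

\begin{dfntn}
A \emph{tooth} is an interval $T$ between two consecutive centres. Its \emph{excess} is $\X(T):=\int_T(U-e)\dd x$. The tooth is \emph{regular} if $\X(T)\le k^2\Delta^{3/2}$, and \emph{irregular} otherwise. A \emph{chain} is a finite sequence of adjacent regular teeth whose first and last members satisfy $\X\le k^2\Delta$.
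\end{dfntn}

\begin{lmm}\label{affine}
Every tooth $T=(y,y+d)$ satisfies
\begin{equation}\label{aff}
\X(T)\ge\tfrac17k^2\Delta^2(d-\Delta)_++\tfrac1{13}\Delta\bigl(W(y)+W(y+d)\bigr)-Ck^2\Delta\log\Delta .
\end{equation}
\end{lmm}

\begin{proof}
Write $d=\delta\Delta$, $W(y)=\gamma k^2\Delta^2$ and $W(y+d)=\gamma_+k^2\Delta^2$. Then $\delta\ge0.9$ and $\gamma,\gamma_+\in[0,1]$. All other centres are at distance at least $\Delta_-$ from $T$. So, by Lemma \ref{wells}(iii),
$$
U(y+t\Delta)\ge(1-2k^2)k^2\Delta^2\min\bigl\{\tfrac12,\ \gamma+t^2,\ \gamma_++(\delta-t)^2\bigr\},\qquad0<t<\delta .
$$
For $\gamma=\gamma_+=0$ the integral of the minimum is $2\int_0^{\delta/2}\min\{\frac12,t^2\}\dd t$. This is a convex function of $\delta$, so it lies above its tangent $\frac\delta{12}+\frac{\delta-1}6$ at $\delta=1$. For $t<\frac14$ we have $\frac12-t^2\ge\frac13$ and $(\delta-t)^2-t^2\ge\frac13$. Hence on $(0,\frac14)$ the minimum exceeds its value for $\gamma=\gamma_+=0$ by at least $\gamma/3$. The same holds with $\gamma_+$ at the other end. Therefore
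$$
\int_TU\dd x\ge(1-2k^2)\Bigl(\tfrac1{12}k^2\Delta^2d+\tfrac16k^2\Delta^2(d-\Delta)+\tfrac1{12}\Delta\bigl(W(y)+W(y+d)\bigr)\Bigr).
$$
We subtract $ed$, and use \eqref{eup}, $d\le\Delta+(d-\Delta)_+$ and $d-\Delta\ge-C\Delta^{-1}\log\Delta$.
\end{proof}

\begin{lmm}\label{regular}
Let $T=(y,y+d)$ be a regular tooth. Then
$$
\Delta+\Delta^{-1}\le d\le\Delta+C\Delta^{-1/2}.
$$
There is a point $\bar x\in T$, at distance at most $C\Delta^{-1/2}$ from the midpoint, such that
$$
|f(x)-y|\le2k^2\Delta,\qquad k^2(x-y)^2\le U(x)+2k^4\Delta^2\qquad\text{for }x\in(y,\bar x),
$$
and such that the same bounds hold on $(\bar x,y+d)$ with $y+d$ in place of $y$.
\end{lmm}

\begin{proof}
By \eqref{aff}, $d\le\Delta+C\Delta^{-1/2}$ and $W(y)+W(y+d)\le Ck^2\Delta^{1/2}$. Then \eqref{two} gives $e^{-d^2/8}\le Ck^2\Delta^{-1/2}$. So $d^2\ge\Delta^2+4\log\Delta-C$, and the lower bound on $d$ follows.

On $T$ we have $U\le Ck^2\Delta^{1/2}+k^2d^2/4\le k^2\Delta^2/3$. By Lemma \ref{wells}(ii)--(iii), $f(x)$ lies in the well of $y$ or in that of $y+d$. In the first case,
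$$
W(y)+\kappa(x-y)^2\le U(x)\le W(y+d)+k^2(x-y-d)^2 ,
$$
which forces $x\le y+\frac d2+C\Delta^{-1/2}$. In the second case $x\ge y+\frac d2-C\Delta^{-1/2}$ in the same way. As $f$ is non-decreasing, it passes from one well to the other at a single point $\bar x$. The remaining bounds follow from Lemma \ref{wells}(iii).
\end{proof}

Consider now a chain with centres $y_0<\dots<y_n$, and let $x_i\in(y_{i-1},y_i)$ be the points given by Lemma \ref{regular}. For $1\le i\le n-1$ let $\bar y_i$ be the mean of $f$ on $(x_i,x_{i+1})$. We define the \emph{cells of the chain} by
$$
\theta_i:=\bigl(\bar y_i-x_i,\ x_{i+1}-\bar y_i,\ s\mapsto f(x_i+s(x_{i+1}-x_i))-\bar y_i\bigr),\qquad\theta_n:=(y_n-x_n,\ x_1-y_0,\ 0).
$$
The last cell glues together the two half-steps at the ends. By Lemma \ref{regular}, $|\bar y_i-y_i|\le2k^2\Delta$ and $\|w_i\|_\infty\le4k^2\Delta$. The periodic extension $\theta$ therefore belongs to $\K_n$, and $\sum_{i=1}^nm_i=y_n-y_0$.

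\begin{lmm}\label{chain}
For every chain,
$$
\int_{y_0}^{y_n}(U-e)\dd x\ge\frac{k^2}2\sum_{i=1}^n|\theta_i-\theta_*|^2-Ck^2\Delta\log\Delta .
$$
\end{lmm}

\begin{proof}
By \eqref{growth}, it is enough to show that $F_n(\theta)\le\int_{y_0}^{y_n}U\dd x+Ck^2\Delta\log\Delta$. We compute $F_n$ on the period $(y_0,y_n)$. There the controller of $\theta$ equals $y_0$ on $(y_0,x_1)$, $f$ on $(x_1,x_n)$, and $y_n$ on $(x_n,y_n)$. By Lemma \ref{regular}, the first term of $F_n$ is at most
\begin{equation}\label{c1}
\int_{x_1}^{x_n}k^2(f(x)-x)^2\dd x+\int_{(y_0,x_1)\cup(x_n,y_n)}U\dd x+Ck^4\Delta^3 .
\end{equation}
Let $\nu$ be the periodic measure of $\theta$, and let $\mu:=\nu_0+\dots+\nu_n$, where $\nu_0=m_n\delta_{y_0}$ and $\nu_n=m_n\delta_{y_n}$. The end teeth have $\X\le k^2\Delta$, so \eqref{aff} gives $W(y_0)+W(y_n)\le Ck^2\log\Delta$. By \eqref{mmse},
\begin{equation}\label{c2}
\int_{y_0}^{y_n}V_\mu\dd z\le\int W\dd\mu\le\int_{x_1}^{x_n}W(f(x))\dd x+Ck^2\Delta\log\Delta .
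\end{equation}
Choosing $p=g_\mu(z)$ in the definition of $V_\nu$, we get
$$
V_\nu(z)\le V_\mu(z)+\int(y-g_\mu(z))^2\varphi(z-y)\dd(\nu-\mu)(y).
$$
For $z\in(y_0,y_n)$, the numerator in \eqref{jensen} for $\mu$ is at most $C\Delta$ and the denominator is at least $e^{-\Delta^2}$. Hence $|g_\mu(z)-z|\le C\Delta$. The measure $\nu-\mu$ gives mass at most $C\Delta$ to each unit interval, and it lives at distance at least $\Delta-1$ from $[y_0,y_n]$. So the last term has integral $O^*(k^8)$ over $z\in(y_0,y_n)$, whatever the value of $n$. Adding this to \eqref{c1} and \eqref{c2}, and recalling that $f$ is a best response, we obtain the claim.
\end{proof}

We can now prove the main estimate.

\begin{thrm}\label{lower}
Every bounded interval $I$ contains a family of disjoint chains with the following properties. If $\Sigma$ is the part of $I$ that they do not cover, their number is at most $1+2|\Sigma|/\Delta$, and
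\begin{equation}\label{low}
\int_I(U-e)\dd x\ge\frac{k^2}4\Bigl(|\Sigma|+\sum|\theta_i-\theta_*|^2\Bigr)-Ck^2\Delta^3 ,
\end{equation}
where the sum runs over the cells of all the chains.
\end{thrm}

\begin{proof}
Consider the teeth contained in $I$. In each maximal run of regular teeth, take the chain going from the first to the last tooth with $\X\le k^2\Delta$, if there is such a tooth. We call the remaining teeth \emph{loose}. A loose tooth $T$ has $\X(T)>k^2\Delta$, and in fact $\X(T)\ge k^2|T|/2$. This is clear if $|T|\le2\Delta$, and follows from \eqref{aff} otherwise.

Any two chains are separated by an irregular tooth, which is loose and longer than $\Delta/2$. This bounds the number of chains. Half the excess of an irregular tooth is larger than the error $Ck^2\Delta\log\Delta$ in Lemma \ref{chain}, so these halves pay for the errors of all chains but one. After this, each loose tooth still contributes at least $k^2|T|/4$.

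What is left of $I$ consists of at most two intervals with no centre in their interior. At distance more than $\Delta$ from the ends of such an interval, $U\ge\kappa\Delta^2\ge e+k^2/4$ by Lemma \ref{wells}(iii) and \eqref{eup}. Elsewhere we use $U\ge0$, and lose at most $Ck^2\Delta^3$. Summing the contributions gives \eqref{low}.
\end{proof}

\section{The limit cost}\label{s5}

In this section we prove Theorem \ref{thm2}. The expansions \eqref{expansion} were obtained in Proposition \ref{cell}.

For $y\in\R$, consider the translated strategy $(y+f_*(\cdot-y),\,y+g_*(\cdot-y))$. By \eqref{local}, the average of its cost over $y\in(0,d_*)$ is exactly $e$. Hence $J^*\le e$.

For the lower bound, we use that every Borel function $\psi$ bounded from below satisfies
\begin{equation}\label{cake}
\int_\R\psi\rho_\sigma\dd x=\int_0^\infty|\rho_\sigma'(r)|\int_{-r}^r\psi\dd x\dd r,\qquad\text{where}\quad\int_0^\infty|\rho_\sigma'|\dd r=\frac1{\sigma\sqrt{2\pi}} .
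\end{equation}
Taking $\psi=U_g-e$ and applying \eqref{low}, we find $\int U_g\rho_\sigma\dd x\ge e-Ck^2\Delta^3/\sigma$ for every decoder. This proves \eqref{main}.

It remains to describe $f_*$, which is odd by Proposition \ref{cell}. Let $W=W_{g_*}$ and $U=U_{g_*}$. The function $U$ is $d_*$-periodic, and by \eqref{low} its mean is at least $e$. On the other hand $U(x)\le k^2(f_*(x)-x)^2+W(f_*(x))$, and the right-hand side has mean $e$. So equality holds a.e., and we obtain the first-order condition (cf.\ \cite{WV})
\begin{equation}\label{EL}
x=f_*(x)+\frac{W'(f_*(x))}{2k^2},\qquad|f_*(x)|\le\omega,\qquad\text{for a.e. }|x|<\frac{d_*}2 .
\end{equation}
By \eqref{jensen}, $|g_*(z)-z|\le C\Delta$, so that $|D|\le|N|+C\Delta$ in \eqref{derivs}. The Cauchy--Schwarz inequality then gives
$$
|W'|+|W''-2|\le C\Delta\sqrt W .
$$
In particular, $\sqrt W$ is Lipschitz with constant $C\Delta$. Since $W\le e\le k^2\Delta^2$ at some point of $[-\omega,\omega]$, we have $\sqrt W\le2k\Delta$ and $|W''-2|\le Ck\Delta^2$ on this whole interval. There, the map $y\mapsto y+W'(y)/(2k^2)$ is real analytic, with derivative $k^{-2}(1+O(k\Delta^2))$. By \eqref{EL}, after a change on a null set, $f_*$ is its inverse on $(-d_*/2,d_*/2)$. This completes the proof.\qed

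\section{Selecting the optimal controllers}\label{s6}

In this section we prove Theorem \ref{thm3}. Here $C'$ denotes constants that depend only on $k$, $R$ and $\eta$.

Let $(f,g)$ be optimal, and let $\nu$ be the law of $f(X)$. Then $g=g_\nu$ a.e., and $f(x)$ attains $U_g(x)$ for a.e.\ $x$, since otherwise the cost could be lowered. After changes on null sets, $g$ has at most linear growth, $f$ is a best response, and $J^*=\int U\rho_\sigma\dd x$. Let $B$ be the Borel set of points $x_0$ such that
$$
\inf_{y\in\R}\int_{x_0-R}^{x_0+R}\min\bigl\{1,|f(x)-y-f_*(x-y)|\bigr\}\dd x>\eta .
$$

Fix a bounded interval $I$, and take the chains of Theorem \ref{lower}. On the interior steps $(x_i,x_{i+1})$, $1\le i\le n-1$, of a chain, $f$ is the controller determined by the cells $\theta_i$. A window of length $2R$ meets at most $2R+2$ steps. As a bounded number of consecutive cells tend to $\theta_*$, their controller, suitably translated, tends to $f_*$ in measure. Hence there is $\eta'=\eta'(k,R,\eta)>0$ with the following property: $x_0\notin B$ whenever $(x_0-R,x_0+R)$ is covered by interior steps of one chain, all with $|\theta_i-\theta_*|\le\eta'$.

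Every point of $B\cap I$ therefore lies in $\Sigma$, or within $R+\Delta$ of an end of a chain, or within $R$ of a step with $|\theta_i-\theta_*|>\eta'$. By Theorem \ref{lower},
$$
|B\cap I|\le C'\Bigl(1+|\Sigma|+\sum|\theta_i-\theta_*|^2\Bigr)\le C'\int_I(U-e)\dd x+C' .
$$
We apply this with $I=(-r,r)$ and integrate as in \eqref{cake}. Since $J^*\le e$, we conclude that
$$
\PP(X\in B)\le C'(J^*-e)+\frac{C'}\sigma\le\frac{C'}\sigma ,
$$
which is the statement.\qed

\section{Some remarks on the assumptions}\label{s7}

The smallness of $k$ is used to separate the wells in Lemma \ref{wells}, to control the errors in Proposition \ref{convex}, and to let the irregular teeth pay for the chains in Theorem \ref{lower}. We have not tracked the constants, and the method says nothing about moderate or large $k$. At a finite $\sigma$, our results give the cost up to the errors stated, and they describe optimal controllers outside a set of probability $O(1/\sigma)$. They do not decide, for instance, whether these controllers are unique or odd.

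The Gaussian law of $X$ enters Theorem \ref{thm2} only through \eqref{cake}. Thus \eqref{main} holds for any bounded unimodal density $\rho$, with $\sup\rho$ in place of $1/\sigma$. The Gaussian law of the noise, on the other hand, is used throughout.

\subsection{An example}
The usual numerical benchmark is $k=0.2$, $\sigma=5$. We do not claim that $0.2<k_0$, so the following comparison is only an indication. Dropping the remainders in Theorem \ref{thm2} gives steps of width $6.6$ and slope $0.04$, and the cost $0.173$. The best strategies found by the searches in \cite{LLH,LMS} are sloped staircases of cost about $0.167$.

\end{document}
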